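\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Suitable weak solutions for chemotaxis-Navier-Stokes]
{Existence and regularity of suitable weak solutions to the 3D
chemotaxis-Navier-Stokes equations without the structural identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Li, Wang and Wang constructed global suitable weak solutions of the
three dimensional chemotaxis-Navier-Stokes equations when the consumption rate
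$\kappa$ and the sensitivity $\chi$ are tied by $\kappa(s)=\Theta_0s\chi(s)$.
We replace this identity by an open condition, a Riccati inequality. For data
of any size it admits the pairs with $(\kappa/\chi)^{2/3}$ concave and
$\chi\kappa$ nondecreasing, and it admits every $\kappa$ if
$\|\chi\|_\infty\|c_0\|_\infty<\pi$. We also prove that these solutions are
singular only where the velocity is singular: the Caffarelli-Kohn-Nirenberg
criterion holds with no condition on the cells or the oxygen. For the
chemotaxis-Stokes system, every suitable weak solution is bounded at positive
times.
\end{abstract}
\maketitle

\section{Introduction}

The following system in $\R^3\times(0,\infty)$ was introduced by Tuval et al.\
\cite{Tuval} for oxygen-consuming bacteria in a viscous fluid:
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tn+u\cdot\nabla n-\Delta n=-\nabla\cdot(n\chi(c)\nabla c),\\
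&\partial_tc+u\cdot\nabla c-\Delta c=-\kappa(c)n,\\
&\partial_tu+\mu u\cdot\nabla u-\Delta u+\nabla P=-n\nabla\phi,
\qquad\nabla\cdot u=0.
\end{aligned}\right.
\end{equation}
The unknowns are the cell density $n$, the oxygen concentration $c$, the
velocity $u$ and the pressure $P$. The fluid is of Navier-Stokes type if
$\mu=1$ and of Stokes type if $\mu=0$. Experiments \cite{Dom} show jets and
vortices near concentrations of cells. One therefore asks for which $\chi$ and
$\kappa$ global solutions exist, and where they can be singular.

We first recall the existence theory. Duan-Lorz-Markowich \cite{DLM} treated
data near constant states. Chae-Kang-Lee obtained global weak solutions when
$\chi$ is a multiple of $\kappa$ \cite{CKL1}, and global classical solutions
for $\mu=0$ and small $\|c_0\|_\infty$ \cite{CKL2}. Winkler \cite{W12,W16}
constructed large-data weak solutions in bounded convex domains when
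\begin{equation}\label{wink}
(\kappa/\chi)'>0,\qquad(\kappa/\chi)''\le0,\qquad(\chi\kappa)'\ge0;
\end{equation}
see \cite{KLW} for the whole space and the prototype $\chi=1$, $\kappa(s)=s$.
Chen-Li-Wang-Wang \cite{CLWW} constructed suitable weak solutions, which obey a
local energy inequality in the spirit of \cite{CKN}. They assume
\begin{equation}\label{old}
\kappa(s)=\Theta_0s\chi(s),\qquad\chi\ge0,\qquad\kappa'\ge0,\qquad\kappa''\ge0,
\end{equation}
and ask what happens when the identity in \eqref{old} fails.

As for regularity, after the study of the first blow-up time in \cite{CLW}, it
was shown in \cite{CLWW2} that under \eqref{old} the singular set has parabolic
dimension at most one. For the prototype in a half-space, Chen-Yu \cite{CY}
proved that its one-dimensional parabolic Hausdorff measure vanishes. The
dissipation criteria in \cite{CLWW2,CY} require smallness for all three of $n$,
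$c$ and $u$. Recently Shi-Wang-Yang \cite{SWY} proved global classical
solvability for the prototype with $\mu=0$, for large smooth data with finite
second moment of $n_0$. They treat the fluid-free problem in bounded domains in
\cite{SWY2}.

In this paper we enlarge the class of coefficients beyond \eqref{wink} and
\eqref{old}, and show that in the whole class the regularity of the solution is
decided by the velocity alone. Fix $M>0$ and assume that
\begin{equation}\label{basic}
\chi\in C([0,M]),\quad\kappa\in C^1([0,M]),\quad\kappa\ge0,\quad\kappa(0)=0,
\quad\nabla\phi\in L^\infty(\R^3).
\end{equation}
Assume also that there are positive functions $h\in C^2([0,M])$ and
$\beta\in C^1([0,M])$ such that, on $[0,M]$,
\begin{equation}\label{ric}
\begin{gathered}
h^{-2/3}\ \text{is concave},\qquad\beta'>\beta^2+h\kappa\beta+V,\\
\text{where}\quad V:=\tfrac14(\chi-h\kappa)^2-h\kappa'-\tfrac12h'\kappa.
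\end{gathered}
\end{equation}

\begin{proposition}\label{examples}
Under \eqref{basic}, condition \eqref{ric} holds in each of these cases.

{\rm(a)} $\chi\ge0$, $\chi\kappa$ is nondecreasing, and $\kappa=g\chi$ on
$(0,M]$, where $g\in C^2((0,M])$ is positive and $g^{2/3}$ is concave.

{\rm(b)} $\chi$ is sufficiently close in $L^2(0,M)$ to some $\chi_0$ such that
$(\chi_0,\kappa)$ is as in {\rm(a)}.

{\rm(c)} $M\|\chi\|_{L^\infty(0,M)}<\pi$, and $\kappa$ is arbitrary.
\end{proposition}

Put $a(s)=\int_0^s\beta$ and, for $\sigma\in\{0,1\}$,
\begin{align*}
\cE_\sigma&=(n+\sigma)\ln(n+\sigma)+na(c)+\tfrac12h(c)|\nabla c|^2,\\
\cD_\sigma&=|\nabla\sqrt{n+\sigma}|^2+n|\nabla c|^2+\kappa(c)n^2
+|\nabla^2c|^2+|\nabla c|^4,\\
J_\sigma&=\big(1+\ln(n+\sigma)+a(c)\big)n\chi(c)\nabla c-\mathcal J,\\
\mathcal J&=\lambda h(c)(\nabla^2c-\Delta c\,I)\nabla c+\nu(c)|\nabla c|^2\nabla c.
\end{align*}
The number $\lambda$ and the function $\nu$ are fixed in Lemma \ref{alg}. The
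constants $\delta,\Lambda>0$ below are fixed in Lemma \ref{entropy}. They
depend only on $M,\chi,\kappa,h,\beta$.

\begin{definition}\label{def}
We call $(n,c,u,P)$ a suitable weak solution of \eqref{sys} if:

{\rm(i)} $n\ge0$, $0\le c\le M$, $\cD_0\in L^1_{\rm loc}(\R^3\times[0,\infty))$,
and $\sup_x\int_0^T\!\int_{B_1(x)}|P|^{3/2}<\infty$ for every $T$;

{\rm(ii)} \eqref{sys} and the initial conditions hold in the sense of
distributions;

{\rm(iii)} for some $C$ and almost every $t>0$,
\begin{equation}\label{energy}
\int_{\R^3}(\cE_1+|u|^2)(\cdot,t)+\int_0^t\!\!\int_{\R^3}(\cD_1+|\nabla u|^2)
\le C(1+t);
\end{equation}

{\rm(iv)} the distribution
\begin{equation}\label{R}
\cR:=(\Delta-\partial_t)\tfrac12|u|^2
-\nabla\cdot\big((\tfrac\mu2|u|^2+P)u\big)-n\nabla\phi\cdot u
\end{equation}
satisfies the local energy inequalities $|\nabla u|^2\le\cR$ and
\begin{equation}\label{lei}
(\partial_t-\Delta)\cE_0+\nabla\cdot(\cE_0u+J_0)+\delta\cD_0\le\Lambda\cR .
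\end{equation}
A point is regular if $n$, $\nabla c$ and $u$ are essentially bounded in a
neighborhood of it, and singular otherwise.
\end{definition}

Write $Q_r(z)=B_r(x)\times(t-r^2,t)$ for $z=(x,t)$. The main result is the
following.

\begin{theorem}\label{main}
Assume \eqref{basic} and \eqref{ric}. For some constant $c_\infty\in[0,M]$, let
\begin{equation}\label{data}
\begin{gathered}
n_0\ge0,\quad(1+n_0)\ln(1+n_0)\in L^1(\R^3),\quad u_0\in L^2_\sigma(\R^3),\\
0\le c_0\le M,\quad c_0-c_\infty\in H^1(\R^3).
\end{gathered}
\end{equation}
Then the following statements hold, with an absolute constant $\ve_0>0$.

{\rm(i)} For $\mu\in\{0,1\}$, system \eqref{sys} has a global suitable weak
solution. If moreover $\nabla\sqrt{c_0}\in L^2$, this solution satisfies, for
almost every $t$,
\begin{equation}\label{sqrtc}
\|\nabla\sqrt c(t)\|_2^2+\int_0^t\!\!\int_{\R^3}
\big(|\nabla^2\sqrt c|^2+c^{-1}|\nabla\sqrt c|^4\big)\le C(1+t).
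\end{equation}

{\rm(ii)} Let $\mu=1$. For every suitable weak solution, a point $z_0$ with
$t_0>0$ is regular if
\begin{equation}\label{crit}
\limsup_{r\to0}\frac1r\int_{Q_r(z_0)}|\nabla u|^2\le\ve_0\quad\text{or}\quad
\limsup_{r\to0}\frac1{r^2}\int_{Q_r(z_0)}|u|^3\le\ve_0.
\end{equation}
Hence the singular points are exactly those near which $u$ is unbounded. They
form a set of one-dimensional parabolic Hausdorff measure zero.

{\rm(iii)} Let $\mu=0$. For every suitable weak solution, $n$, $\nabla c$ and
$u$ belong to $L^\infty(\R^3\times(\tau,T))$ whenever $0<\tau<T<\infty$.

{\rm(iv)} Let $\mu=1$ and
$\|u_0\|_{L^{3,\infty}}+\|\nabla\phi\|_\infty\|n_0\|_1\le\ve_0$. Then the
solution in {\rm(i)} has no singular points with $t>0$.
\end{theorem}

\begin{remark}\rm
(i) Case (a) of Proposition \ref{examples} contains \eqref{wink}. It contains
\eqref{old} too, since $\kappa(s)/s$ is then nondecreasing. It also contains,
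for every $M$ and $\chi_0>0$, the pairs
\[
\chi=\chi_0,\ \kappa=s^m\ \ (1<m\le\tfrac32),\qquad
\chi=\chi_0(1+s)^{-\alpha},\ \kappa=s\ \ (0<\alpha\le\tfrac12),
\]
for which $\kappa/\chi$ is strictly convex. Case (c) needs no sign of $\chi$
and no monotonicity of $\kappa$. A rotational sensitivity of any size can be
added; see Remark \ref{rot}.

(ii) The data of \cite{CLWW} satisfy \eqref{data} with $c_\infty=0$, and
\eqref{energy}, \eqref{sqrtc} give the global bounds proved there. The local
inequality in \cite{CLWW} is built on $h=1/(\Theta_0s)$ and $\beta=0$. Ours has
the same form with regular weights; we do not claim that the two classes of
solutions coincide. Part (iii) extends the regularity result of \cite{SWY} to
all coefficients in \eqref{ric} and to all suitable weak solutions with data
\eqref{data}. Part (iv) extends it to $\mu=1$ when the fluid is weakly driven.

(iii) The pairing of $n\ln n$ with $h(c)|\nabla c|^2$ comes from
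\cite{DLM,W12}. The term $na(c)$ is an entropy version of the weights used for
small signals in \cite{Tao,BK}, and $\mathcal J$ is found by systematic
integration by parts as in \cite{JM}. From \cite{SWY} we take two ideas:
normalizing the density in the local entropy inequality, and testing the
equation of $c$ with a backward kernel. The proof in \cite{SWY} uses the kernel
of the drift operator with $u\in L^\infty_tL^3_x$, and separates the points of
positive and of zero signal. We instead count the scales on which $c$
dissipates. This needs only local smallness of $u$ in $L^3_{x,t}$ and no lower
bound on $\kappa$. The fluid estimates follow \cite{CKN,Lin,LS}; see \cite{Kuk}
for forces of low integrability.

(iv) We do not settle the case of completely arbitrary coefficients with large
$c_0$. For instance, $\chi=1$, $\kappa=s^2$ with $M$ large is not covered by
Proposition \ref{examples}. No uniqueness is claimed.
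\end{remark}

The solution is a limit of solutions of a regularized system. Let $\rho_\ve$ be
a standard mollifier in $x$, and let $\chi_\ve,\kappa_\ve$ be Bernstein
polynomials of $\chi,\kappa$ on $[0,M]$ whose degree tends to infinity as
$\ve\to0$. Then $\chi_\ve\to\chi$ in $C^0$, $\kappa_\ve\to\kappa$ in $C^1$,
$\kappa_\ve\ge0$ and $\kappa_\ve(0)=0$. With $v=u*\rho_\ve$, consider
\begin{equation}\label{reg}
\left\{\begin{aligned}
&\partial_tn+v\cdot\nabla n-\Delta n=-\nabla\cdot(n\chi_\ve(c)\nabla c),\\
&\partial_tc+v\cdot\nabla c-\Delta c=-\kappa_\ve(c)n,\\
&\partial_tu+\mu v\cdot\nabla u-\Delta u+\nabla P=-(n\nabla\phi)*\rho_\ve,
\qquad\nabla\cdot u=0,\\
&(n,c,u)|_{t=0}=(n_0,c_0,u_0)*\rho_\ve.
\end{aligned}\right.
\end{equation}
Note that the chemotactic flux is not truncated.

\begin{theorem}\label{global}
Assume \eqref{basic}, \eqref{ric} and \eqref{data}. For small $\ve$, system
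\eqref{reg} has a global solution with
$n,c-c_\infty,u\in C([0,\infty);H^k)$ for all $k$, and
\begin{equation}\label{mp}
n\ge0,\qquad0\le c\le M,\qquad\|n(t)\|_1=\|n_0\|_1.
\end{equation}
\end{theorem}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $Q_r=Q_r(0)$, and
$(f)_{B}$ for the mean of $f(\cdot,t)$ over $B$. The heat kernel is $\Gamma$.
The argument $c$ of $\chi,\kappa,h,\beta,a$ is often omitted.

Section 2 gives the entropy inequality and the uniform estimates. Section 3
contains the local decay estimate for $n$ and $\nabla c$. It is used in
Section 4 to prove Theorem \ref{global}. In Section 5 we pass to the limit, and
in Section 6 we estimate the velocity. Theorem \ref{main} is proved in
Section 7. The Appendix contains an algebraic lemma and the proof of
Proposition \ref{examples}.

\section{Uniform estimates for the regularized system}

\begin{lemma}\label{entropy}
There are $\delta,\Lambda>0$ with the following property. Let $(n,c)$ be a
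smooth solution of the first two equations of \eqref{reg}, with $\ve$ small,
$\nabla\cdot v=0$, $n\ge0$, $n+\sigma>0$ and $0\le c\le M$. Then, with
$L=\partial_t+v\cdot\nabla-\Delta$ and with $\chi_\ve,\kappa_\ve$ in place of
$\chi,\kappa$,
\begin{equation}\label{point}
L\cE_\sigma+\nabla\cdot J_\sigma+\delta\cD_\sigma
\le\Lambda|\nabla v|^2+C\sigma|\nabla c|^2.
\end{equation}
\end{lemma}

\begin{proof}
The Riccati inequality is strict, so it holds for $\chi_\ve,\kappa_\ve$ with
the same $h,\beta$ and a uniform margin. We drop the index $\ve$ and put
$\tilde n=n+\sigma$. The product and chain rules give
\begin{align}
L(\tilde n\ln\tilde n)&=-\nabla\cdot\big((1+\ln\tilde n)n\chi\nabla c\big)
+\frac n{\tilde n}\chi\nabla n\cdot\nabla c-\frac{|\nabla n|^2}{\tilde n},
\notag\\
L(na)&=-\nabla\cdot(an\chi\nabla c)-(\beta'-\beta\chi)n|\nabla c|^2
-2\beta\nabla n\cdot\nabla c-\beta\kappa n^2,\notag\\
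L(\tfrac12h|\nabla c|^2)&=-\cQ-h\kappa\nabla n\cdot\nabla c
-(h\kappa'+\tfrac12h'\kappa)n|\nabla c|^2
-h\,\partial_iv_j\partial_ic\,\partial_jc,\label{fisher}
\end{align}
where
\begin{equation}\label{Q}
\cQ=h|\nabla^2c|^2+2h'\nabla^2c\nabla c\cdot\nabla c+\tfrac12h''|\nabla c|^4.
\end{equation}
Set $b_1=\chi-h\kappa-2\beta$ and
$b_2=\beta'-\beta\chi+h\kappa'+\frac12h'\kappa$. The sum of the three
identities is
\begin{align*}
L\cE_\sigma+\nabla\cdot J_\sigma={}&
-\Big(\frac{|\nabla n|^2}{\tilde n}-b_1\nabla n\cdot\nabla c
+b_2\tilde n|\nabla c|^2\Big)-\beta\kappa n^2-(\cQ+\nabla\cdot\mathcal J)\\
&-h\,\partial_iv_j\partial_ic\,\partial_jc
+\sigma\Big(b_2|\nabla c|^2-\frac\chi{\tilde n}\nabla n\cdot\nabla c\Big).
\end{align*}
By \eqref{ric}, $b_2-\frac14b_1^2=\beta'-\beta^2-h\kappa\beta-V>0$. So the
first bracket dominates a multiple of
$|\nabla n|^2/\tilde n+\tilde n|\nabla c|^2$. We have $\min\beta>0$, and Lemma
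\ref{alg} bounds $\cQ+\nabla\cdot\mathcal J$ from below. Young's inequality
applied to the last line gives \eqref{point}.
\end{proof}

\begin{remark}\label{rot}\rm
Replace $\chi(c)$ in \eqref{sys} by $\chi(c)I+B(c)$, where $B$ is a continuous
antisymmetric matrix function, approximated like $\chi$ in \eqref{reg}. The
field $B(c)\nabla c$ is divergence-free and orthogonal to $\nabla c$. Hence
\eqref{point} still holds once $(\tilde n\ln\tilde n+na)B\nabla c$ is added to
$J_\sigma$. This term obeys the same bounds as the first term of $J_\sigma$, so
all the proofs below apply without change.
\end{remark}

\begin{proposition}\label{uniform}
Let $(n,c,u)$ solve \eqref{reg} on $[0,T)$, with the properties listed in
Theorem \ref{global} on that interval. Then \eqref{energy} holds for $t<T$,
with $C$ independent of $\ve$ and $T$.
\end{proposition}

\begin{proof}
We have $n\le C(\sqrt{1+n}-1)^2$ where $n\ge1$, and $n^3\le n$ elsewhere. So
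Sobolev's inequality gives
\begin{equation}\label{n3}
\|n\|_3\le C\|\nabla\sqrt{1+n}\|_2^2+\|n\|_1^{1/3}.
\end{equation}
Integrate \eqref{point} with $\sigma=1$ over $\R^3$, and test the equations of
$c$ and $u$ with $c-c_\infty$ and $u$. Using \eqref{mp} and
$\|n\|_{6/5}^2\le\|n\|_1^{3/2}\|n\|_3^{1/2}$, we get
\begin{align*}
&\frac d{dt}\int\cE_1+\delta\int\cD_1\le\Lambda\|\nabla u\|_2^2+C\|\nabla c\|_2^2,\\
&\frac d{dt}\|c-c_\infty\|_2^2+2\|\nabla c\|_2^2\le C,\\
&\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2\le C\|n\|_{6/5}^2
\le\frac\delta{4\Lambda}\int\cD_1+C.
\end{align*}
Add the first line, a large multiple of the second, and $2\Lambda$ times the
third, and integrate in time. The initial values are bounded uniformly in $\ve$
by Jensen's inequality.
\end{proof}

Since $n\le\cE_1$, estimates \eqref{energy} and \eqref{n3} imply by
interpolation that
\begin{equation}\label{53}
n,\ |\nabla c|^2,\ |u|^2\ \text{are bounded in }L^{5/3}(\R^3\times(0,T))
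\quad\text{for }T<\infty.
\end{equation}
This holds for \eqref{reg}, uniformly in $\ve$, and for every suitable weak
solution.

\section{Local decay of $n$ and $\nabla c$}

Throughout this section, $(n,c)$ is a distributional solution of the first two
equations of \eqref{sys} with $u$ replaced by a divergence-free
$v\in L^3_{\rm loc}$. We assume that $n\ge0$, $0\le c\le M$,
$\cD_0\in L^1_{\rm loc}$ and
\[
w:=n+|\nabla c|^2\in L^{5/3}_{\rm loc}.
\]
We also assume that \eqref{lei} holds with $v$ in place of $u$ and with some
nonnegative measure $\cR$. Constants depend only on $M$ and on the
coefficients. Define
\[
Y(z,r)=r^{-\frac98}\|w\|_{L^{8/5}(Q_r(z))},\quad
U(z,r)=r^{-\frac23}\|v\|_{L^3(Q_r(z))},\quad
E(z,r)=\frac{\cR(Q_r(z))}r.
\]
We omit $z$ when it is fixed.

For $N>0$, subtract $\ln N$ times the equation of $n$ from \eqref{lei}. This
shows that \eqref{lei} also holds with $\cE_0,J_0$ replaced by
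\begin{equation}\label{norm}
\cE^N=\cE_0-n\ln N+N,\qquad J^N=J_0-(\ln N)\,n\chi\nabla c.
\end{equation}
In particular our assumptions are invariant under the scaling
\[
(n,c,v,\cR)\mapsto(r^2n,\,c,\,rv,\,r^4\cR)(x_0+rx,\,t_0+r^2t),
\]
which turns $Y,U,E$ at radius $r$ into $Y,U,E$ at radius $1$.

\begin{lemma}\label{cacc}
If $U(1)\le1$, then
$\|w\|_{L^{5/3}(Q_{1/2})}+\int_{Q_{1/2}}\cD_0\le C(Y(1)+E(1))$.
\end{lemma}

\begin{proof}
We may suppose that $N:=Y(1)>0$. Put
$W=N+n(1+\ln^2(n/N))+|\nabla c|^2$. Since $n\ln(n/N)+N\ge n$ and $a\ge0$,
\[
w\le C\cE^N,\qquad\cE^N\le CW,\qquad|J^N|^2\le C\cD_0W.
\]
Moreover $W\le CN(1+(w/N)^{16/15})$, so $\|W\|_{L^{3/2}(Q_1)}\le CN$. Let
$\zeta$ be a cutoff which equals $1$ on $Q_{1/2}$ and vanishes near the
parabolic boundary of $Q_1$. Test the normalized inequality with $\zeta^2$ and
absorb the term containing $J^N$ by Young's inequality. We obtain
\begin{equation}\label{cacc2}
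\operatorname*{ess\,sup}_t\int w\zeta^2+\int\cD_0\zeta^2
\le C\int_{Q_1}W(1+|v|)+C\cR(Q_1)\le C(N+E(1)).
\end{equation}
Now apply the embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{10/3}$ to
$\sqrt n$ and to $\nabla c$.
\end{proof}

The next lemma shows that $Y$ decays almost like $r^2$ across a scale on which
$c$ dissipates little. No smallness of $Y$ is needed.

\begin{lemma}\label{good}
There are $\theta,\eta\in(0,\frac14)$ such that, if
\begin{equation}\label{goodh}
U(1)\le\eta,\qquad\int_{B_1\times(-1,-\eta)}(|\nabla c|^2+\kappa n)\le\eta,
\end{equation}
then $Y(\theta)\le\theta^{7/4}(Y(1)+E(1))$.
\end{lemma}

\begin{proof}
Let $X=Y(1)+E(1)>0$ and $Q=Q_{1/2}$. We write $o(1)$ for quantities which tend
to zero with $\eta$, independently of the solution. The equations read
\begin{equation}\label{heat}
\begin{aligned}
(\partial_t-\Delta)n&=-\nabla\cdot f_1,&f_1&=nv+n\chi\nabla c,\\
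(\partial_t-\Delta)\nabla c&=-\nabla f_2,&f_2&=v\cdot\nabla c+\kappa n.
\end{aligned}
\end{equation}

{\bf Step I. The sources are small.} We claim that
\begin{equation}\label{small}
\|f_1\|_{L^1(Q)}=o(1)X,\qquad\|f_2\|_{L^1(Q)}=o(1)X^{1/2}.
\end{equation}
For the terms containing $v$ this is H\"older's inequality. By \eqref{goodh},
the set $S=\{z\in Q:|\nabla c|>\eta^{1/4}\}$ has measure at most
$C\eta^{1/2}$. By Lemma \ref{cacc},
\[
\int_Qn|\nabla c|\le\eta^{1/4}\int_Qn
+\Big(\int_Qn|\nabla c|^2\Big)^{\frac12}\Big(\int_Sn\Big)^{\frac12}
\le C(\eta^{1/4}+|S|^{1/5})X.
\]
The integral of $\kappa n$ over $Q\cap\{t<-\eta\}$ is at most
$\min(\eta,CX)\le C(\eta X)^{1/2}$. Over the rest of $Q$ it is at most
$C\eta^{1/2}(\int_Q\kappa n^2)^{1/2}\le C(\eta X)^{1/2}$. This proves
\eqref{small}.

{\bf Step II. Comparison with the heat equation.} With space-time convolutions,
let $n'=-\nabla\cdot\Gamma*(f_11_Q)$ and $\xi'=-\nabla\Gamma*(f_21_Q)$. Since
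$\nabla\Gamma$ is locally integrable,
$\|n'\|_{L^1(Q)}=o(1)X$ and $\|\xi'\|_{L^1(Q)}=o(1)X^{1/2}$. The functions
$n-n'$ and $\nabla c-\xi'$ are caloric in $Q$. They are therefore bounded on
$Q_{1/4}$ by $CX$ and $CX^{1/2}$. Thus $w\le CX$ on $Q_{1/4}\setminus Z$, where
\[
Z=\{z\in Q:|n'|>X\ \text{or}\ |\xi'|>X^{1/2}\},\qquad|Z|=o(1).
\]
On $Z$ we use H\"older's inequality and Lemma \ref{cacc}. For $\theta<\frac14$
this gives
\[
Y(\theta)\le C\theta^{-9/8}\big(\theta^{25/8}+|Z|^{1/40}\big)X
\le\big(C\theta^2+\theta^{-9/8}o(1)\big)X.
\]
Choose first $\theta$ and then $\eta$.
\end{proof}

\begin{proposition}\label{decay}
There are $\ve_1,C>0$ with the following property. Let $0\le\alpha\le\frac32$,
and suppose that $U(r)\le\ve_1$ and $E(r)\le K(r/R)^\alpha$ for $0<r\le R$.
Then
\[
Y(r)\le C(Y(R)+K)(r/R)^\alpha\qquad\text{for }0<r\le R.
\]
\end{proposition}

\begin{proof}
Take the center to be $0$, and let $\ve_1\le\eta$.

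{\bf Step I. A logarithmic bound.} Suppose for the moment that $R=1$. As
$\partial_tc\in L^1_{\rm loc}$ and $\nabla^2c\in L^2_{\rm loc}$, the chain rule
applies to $q=c+\frac12c^2$. It gives
\[
(\partial_t+v\cdot\nabla-\Delta)q\le-|\nabla c|^2-\kappa n.
\]
Test this with $\psi=\zeta\,\Gamma(x,-t)$ on $\{t<-\rho^2\}$, where
$0<\rho<\frac12$ and $\zeta$ is the cutoff of Lemma \ref{cacc}. The term at the
final time has the good sign. Also $|\partial_t\psi+\Delta\psi|\le C$ and
$|\nabla\psi|\le C(|x|^2+|t|)^{-2}$. Hence each shell $Q_r\setminus Q_{r/2}$
contributes at most $Cr^{-4}\int_{Q_r}|v|\le C\ve_1$ to
$\int q|v||\nabla\psi|$. Summing over the dyadic $r\ge\rho$, we find
\begin{equation}\label{log}
\int_{B_{1/2}\times(-\frac14,-\rho^2)}(|\nabla c|^2+\kappa n)\,\Gamma(x,-t)
\le C+C\ve_1\ln\frac1\rho.
\end{equation}

{\bf Step II. Few scales are bad.} For general $R$, put $r_j=\theta^jR/2$ and
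$S_j=B_{r_j}\times(-r_j^2,-\eta r_j^2)$. Call $j$ bad if
\[
r_j^{-3}\int_{S_j}(|\nabla c|^2+\kappa n)>\eta,
\]
and good otherwise. On $S_j$ we have $\Gamma(x,-t)\ge r_j^{-3}/C$, and the sets
$S_j$ have bounded overlap; these constants depend on the fixed numbers
$\theta,\eta$. Apply \eqref{log} after rescaling $Q_{2r_i}$ to $Q_1$, with
$\rho=\frac12\eta^{1/2}\theta^{k-i}$. It shows that at most $C+C\ve_1(k-i)$ of
the indices $i\le j<k$ are bad. We fix $\ve_1$ so small that this number is at
most $C+(k-i)/30$.

{\bf Step III. Iteration.} We have $Y(r_{j+1})\le m_j(Y(r_j)+E(r_j))$. Here
$m_j=\theta^{7/4}$ for good $j$, by Lemma \ref{good}, and $m_j=\theta^{-9/8}$
for bad $j$, by the definition of $Y$. Since
$\frac74-\frac{23}8\cdot\frac1{30}>\frac85$, Step II gives
$m_i\cdots m_{k-1}\le C\theta^{8(k-i)/5}$. Therefore
\[
Y(r_k)\le C\theta^{\frac85k}Y(r_0)+C\sum_{i<k}\theta^{\frac85(k-i)}E(r_i)
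\le C(Y(R)+K)\theta^{\alpha k}.
\]
The other radii follow by inclusion of cylinders.
\end{proof}

\begin{lemma}\label{bounded}
Let $R\le1$. Suppose that $Y(z,r)\le Kr^{3/2}$ and $U(z,r)\le Kr^{3/4}$ for all
$z\in\overline{Q_R(z_0)}$ and $r\le R$. Then $n+|\nabla c|\le C(K,R)$ in
$Q_{R/2}(z_0)$.
\end{lemma}

\begin{proof}
For these $z$ and $r$, H\"older's inequality gives
$\int_{Q_r(z)}(|f_1|+|f_2|)\le Cr^{17/4}$, with $f_1,f_2$ as in \eqref{heat}.
Since $|\nabla\Gamma|\le C(|x|^2+|t|)^{-2}$, a sum over dyadic shells shows that
$|\nabla\Gamma|*(|f_i|1_{Q_R(z_0)})$ is bounded in $Q_R(z_0)$. By \eqref{heat},
$n$ and $\nabla c$ differ there from bounded functions by caloric functions
with controlled $L^1$ norm.
\end{proof}

\section{Global well-posedness of the regularized system}

\begin{proof}[Proof of Theorem \ref{global}]
{\bf Step I. Local solutions.} The system is semilinear. The usual contraction
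argument for the Duhamel formula gives a solution with $(n,c-c_\infty,u)$
continuous in $(H^k\cap L^1)\times H^{k+1}\times H^k$ for all $k\ge2$, on a
maximal interval $[0,T_*)$. The maximum principle and integration of the first
equation give \eqref{mp}. If $n_0\not\equiv0$, then $n>0$ for $t>0$. Otherwise
$n\equiv0$, and the terms containing $n$ are absent from \eqref{point}.

Suppose that $T_*<\infty$. By Proposition \ref{uniform}, $u$ is bounded in
$L^2$. Thus $v$ and the force are bounded in every $H^k$ on $[0,T_*)$. As long
as $\|n\|_\infty+\|\nabla c\|_\infty$ is bounded, the product estimates give
\[
\|f_1\|_{H^k}+\|f_2\|_{H^k}\le C(\|n\|_{H^k}+\|c-c_\infty\|_{H^{k+1}}),
\]
and Gronwall's inequality bounds all the norms. It is therefore enough to bound
$n$ and $\nabla c$ up to $T_*$.

{\bf Step II. No blow-up.} By Lemma \ref{entropy}, Section 3 applies with
$\cR=|\nabla v|^2$. For $z\in\R^3\times(T_*/2,T_*)$ we have $U(z,r)\le Cr$ and
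$E(z,r)\le Cr^4$. Fix a small $R$. By \eqref{53}, $Y(z,R)$ is bounded uniformly
in $z$. Proposition \ref{decay} gives $Y(z,r)\le Cr^{3/2}$ for $r\le R$,
uniformly in $z$. Lemma \ref{bounded} then bounds $n$ and $\nabla c$ up to
$T_*$, a contradiction.
\end{proof}

\section{Convergence of the solutions and of the local energy inequality}

\begin{proposition}\label{conv}
Along a sequence $\ve\to0$, the solutions $(n^\ve,c^\ve,u^\ve,P^\ve)$ of
\eqref{reg} converge to a suitable weak solution of \eqref{sys}.
\end{proposition}

\begin{proof}
Local spaces in this proof refer to $\R^3\times[0,\infty)$, and all bounds are
uniform in $\ve$.

{\bf Step I. Further bounds.} Let $R_i$ be the Riesz transforms. The pressure is
\[
P^\ve=\mu R_iR_j(v_i^\ve u_j^\ve)
+(-\Delta)^{-1}\nabla\cdot\big((n^\ve\nabla\phi)*\rho_\ve\big).
\]
By \eqref{53} it is bounded in $L^{5/3}(0,T;L^{5/3}+L^{15/4})$. Next, repeat
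\eqref{cacc2} with $N=1$, $\cR=|\nabla v^\ve|^2$ and a cutoff independent of
$t$. The additional term at $t=0$ is bounded by \eqref{data}. So $\cD_0^\ve$ is
bounded in $L^1_{\rm loc}$.

{\bf Step II. Compactness.} By \eqref{energy} and \eqref{53}, $\nabla n^\ve$ is
bounded in $L^{5/4}_{\rm loc}$, and $\nabla^2c^\ve,\nabla u^\ve$ are bounded in
$L^2_{\rm loc}$. The equations bound the time derivatives of $n^\ve$, $c^\ve$,
$\nabla c^\ve$ and $u^\ve$ locally in $L^{10/9}_tW^{-1,10/9}_x$. By the
Aubin-Lions lemma and interpolation, along a subsequence $c^\ve\to c$ almost
everywhere and
\[
n^\ve\to n\ \text{in }L^p_{\rm loc},\qquad
\nabla c^\ve\to\nabla c\ \text{in }L^q_{\rm loc},\qquad
u^\ve,v^\ve\to u\ \text{in }L^s_{\rm loc}
\]
for all $p<\frac53$, $q<4$, $s<\frac{10}3$, and almost everywhere. Also
$P^\ve\rightharpoonup P$ in $L^{5/3}_{\rm loc}$. Thus the limit satisfies (ii)
of Definition \ref{def}. Each term of $\cD^\ve_\sigma$ is the square of a
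sequence which converges weakly in $L^2_{\rm loc}$ to the corresponding
quantity for $(n,c)$. Lower semicontinuity and Fatou's lemma give (i) and
(iii).

{\bf Step III. The local energy inequalities.} The equation of $u^\ve$ gives
\[
|\nabla u^\ve|^2=(\Delta-\partial_t)\tfrac12|u^\ve|^2
-\nabla\cdot\big(\tfrac\mu2|u^\ve|^2v^\ve+P^\ve u^\ve\big)
-\big((n^\ve\nabla\phi)*\rho_\ve\big)\cdot u^\ve.
\]
By Step II, the right side tends in distributions to $\cR$ as defined in
\eqref{R}. Hence $|\nabla u|^2\le\cR$. By Jensen's inequality,
\[
|\nabla v^\ve|^2\le|\nabla u^\ve|^2*\rho_\ve\longrightarrow\cR.
\]
Now let $\ve\to0$ in \eqref{point} with $\sigma=0$. The functions
$n^\ve\ln n^\ve$ and $\cE_0^\ve$ converge in $L^{8/5}_{\rm loc}$. So
$\cE^\ve_0v^\ve$ and the terms of $J^\ve_0$ without $\nabla^2c^\ve$ converge in
$L^1_{\rm loc}$. The remaining term is the product of $\nabla^2c^\ve$, which
converges weakly in $L^2_{\rm loc}$, and $h(c^\ve)\nabla c^\ve$, which
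converges strongly. The dissipation is lower semicontinuous. This proves
\eqref{lei}.
\end{proof}

\section{Local estimates for the velocity}

Let $(n,c,u,P)$ be any suitable weak solution, and put $f=n\nabla\phi$. Section
3 applies with $v=u$ and $\cR$ from \eqref{R}. Omitting the center, define
\begin{gather*}
A(r)=\operatorname*{ess\,sup}_{-r^2<t<0}\frac1r\int_{B_r}|u|^2,\qquad
\Pi(r)=r^{-\frac43}\|P-(P)_{B_r}\|_{L^{3/2}(Q_r)},\\
F(r)=r^{-\frac13}\|f\|_{L^{3/2}(Q_r)},\qquad\Psi=U+\Pi.
\end{gather*}
H\"older's inequality gives
\begin{equation}\label{F}
F(z,r)\le C\|f\|_{L^{5/3}(Q_r(z))},\qquad
F(z,r)\le C\|\nabla\phi\|_\infty\,rY(z,r).
\end{equation}
By \eqref{53}, $F(z,r)\to0$ as $r\to0$, uniformly in $z$ on bounded time
intervals.

Two estimates are standard, and their constants are absolute. Testing \eqref{R}
with a cutoff gives
\begin{equation}\label{le}
A(r/2)+E(r/2)\le C(U^2+\mu U^3+U\Pi+UF)(r).
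\end{equation}
Next, with $\tilde u=u-(u)_{B_r}$ we have
$-\Delta P=\mu\partial_i\partial_j(\tilde u_i\tilde u_j)+\nabla\cdot f$. Split
$P$ in $B_r$ into the potential of the localized right side and a harmonic
function. For $0<\vartheta\le\frac12$ this gives
\begin{equation}\label{pr}
\Pi(\vartheta r)\le C\vartheta^{\frac53}\Pi(r)+C\vartheta^{-\frac43}
\big(\mu r^{-\frac43}\|\tilde u\|_{L^3(Q_r)}^2+F(r)\big).
\end{equation}

\begin{lemma}\label{fluid}
There are absolute constants $\vartheta_0,\eta_0\in(0,1)$ and $C_0$ such that
\begin{equation}\label{fd}
\Psi(\vartheta_0r)\le\vartheta_0^{7/8}\Psi(r)+C_0F(r)\qquad
\text{whenever }\mu\Psi(r)\le\eta_0.
\end{equation}
\end{lemma}

\begin{proof}
Scale to $r=1$. Let $O$ be the Oseen kernel, which satisfies
$|\nabla^kO|\le C(|x|^2+|t|)^{-(3+k)/2}$. Write $u=u'+u''$ and $P=P'+P''$, with
\begin{equation}\label{oseen}
\begin{aligned}
u'&=-O*\big(\mu\nabla\cdot(u\otimes u\,1_{Q_1})+f1_{Q_1}\big),\\
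P'&=\mu R_iR_j(u_iu_j1_{Q_1})+(-\Delta)^{-1}\nabla\cdot(f1_{Q_1}).
\end{aligned}
\end{equation}
Then $\|u'\|_{L^1(Q_1)}+\|P'\|_{L^{3/2}(Q_1)}\le C(\mu U^2+F)$. The pair
$(u'',P'')$ solves the homogeneous Stokes system in $Q_1$. So $P''$ is harmonic
in $x$, and $\nabla P''\in L^1_tL^\infty_x(Q_{3/4})$. Viewing the equation of
$u''$ as a heat equation, we get
\begin{equation}\label{uh}
\|u''\|_{L^\infty(Q_{1/2})}\le C(\Psi+\mu U^2+F).
\end{equation}

Put $X=\Psi+F/\eta_0$, so that $\mu U^2+F\le\eta_0X$. The subset of $Q_1$ where
$|u'|>X$ has measure at most $C\eta_0$. Outside it, $|u|\le CX$ in $Q_{1/2}$.
By \eqref{le}, $\|u\|_{L^{10/3}(Q_{1/2})}\le CX$. Together with \eqref{pr},
this yields
\[
\Psi(\vartheta)\le C\big(\vartheta+\vartheta^{-2/3}\eta_0^{1/30}
+\vartheta^{-4/3}\eta_0\big)X.
\]
Choose first $\vartheta=\vartheta_0$ and then $\eta_0$.
\end{proof}

\begin{proposition}\label{regular}
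If $\mu=1$ and $\liminf_{r\to0}\Psi(z_0,r)<\eta_0$, then $z_0$ is regular. If
$\mu=0$, then $n,\nabla c,u\in L^\infty(\R^3\times(\tau,T))$ for
$0<\tau<T<\infty$.
\end{proposition}

\begin{proof}
{\bf Step I. The velocity is small at all small scales.} For $\mu=1$, choose
$R$ with $\Psi(z_0,R)<\eta_0$, so small that
$C_0F(z,r)\le(1-\vartheta_0^{7/8})\eta_0$ for $z$ near $z_0$ and $r\le R$. By
continuity, $\Psi(z,R)<\eta_0$ for $z$ in a neighborhood $\mathcal N$ of $z_0$.
By induction, \eqref{fd} applies at all the radii $\vartheta_0^kR$. For $\mu=0$,
take $\mathcal N=\R^3\times(\tau/2,T+1)$ and $R^2<\tau/2$. Then $\Psi(z,R)$ is
bounded on $\mathcal N$, and \eqref{fd} holds without any condition.

In both cases $F\to0$ uniformly, so \eqref{fd} shows that $\Psi(z,r)\to0$
uniformly on $\mathcal N$. By \eqref{le}, so does $E(z,r)$. All bounds below
are uniform for $z\in\mathcal N$ and small $r$.

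{\bf Step II. Decay.} Proposition \ref{decay} with $\alpha=0$, and \eqref{53},
give $Y(z,r)\le C$. Then $F(z,r)\le Cr$ by \eqref{F}. Iterating \eqref{fd}
gives $\Psi(z,r)\le Cr^{7/8}$, and \eqref{le} gives $E(z,r)\le Cr^{7/4}$.
Proposition \ref{decay} with $\alpha=\frac32$ now gives $Y(z,r)\le Cr^{3/2}$.

{\bf Step III. Boundedness.} Let $Q$ be a cylinder of fixed small radius whose
closure lies in $\mathcal N$. Lemma \ref{bounded} bounds $n$ and $\nabla c$ in
the cylinder with the same top center and half the radius. By Step II,
$\int_{Q_r(z)}(|u|^2+|f|)\le Cr^{9/2}$. So the potential $u'$ of \eqref{oseen},
formed on $Q$, is bounded in $Q$. By \eqref{uh}, $u$ is bounded in the half
cylinder. Such half cylinders cover a neighborhood of $z_0$ if $\mu=1$, and
they cover $\R^3\times(\tau,T)$ if $\mu=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

{\bf Proof of (i).} Existence is Proposition \ref{conv}. To prove
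\eqref{sqrtc}, consider a solution of \eqref{reg} and let
$\tilde c=c+\tau$, $0<\tau<1$. Identity \eqref{fisher} holds for any weight,
and we use it with $1/\tilde c$ in place of $h$. Then
$\cQ=\tilde c|\nabla^2\ln\tilde c|^2$. Integrating
$\nabla\cdot(\tilde c|\nabla\ln\tilde c|^2\nabla\ln\tilde c)$ over $\R^3$ and
using the Cauchy-Schwarz inequality, we get as in \cite{W12}
\[
\int\Big(\frac{|\nabla^2c|^2}{\tilde c}+\frac{|\nabla c|^4}{\tilde c^3}\Big)
\le C\int\cQ.
\]
After an integration by parts, the terms of \eqref{fisher} containing $n$
contribute $\int\kappa_\ve n\big(\Delta c/\tilde c-|\nabla c|^2/(2\tilde c^2)\big)$.
Since $\kappa_\ve(c)\le C\tilde c$, Young's inequality gives
\[
\frac d{dt}\int\frac{|\nabla c|^2}{\tilde c}+\int\cQ
\le C\int\big(\kappa_\ve n^2+|\nabla v|^2\big).
\]
The right side is controlled by \eqref{energy}. The initial value is at most
$4\|\nabla\sqrt{c_0}\|_2^2$, because $|\xi|^2/s$ is convex in $(\xi,s)$. This
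gives \eqref{sqrtc} with $\tilde c$ in place of $c$, uniformly in $\ve$ and
$\tau$. Let $\ve\to0$ and then $\tau\to0$.

\medskip
{\bf Proof of (ii).} By Proposition \ref{regular}, it suffices to show that
$\liminf\Psi(r)<\eta_0$. For a fixed small $\vartheta$, \eqref{pr} gives
\begin{equation}\label{pr2}
\Pi(\vartheta r)\le\tfrac14\Pi(r)+C_1(U^2+F)(r).
\end{equation}
Since $F(r)\to0$, the second condition in \eqref{crit} gives
$\limsup\Pi\le C\ve_0^{2/3}$, which is enough.

For the first condition, put $e(r)^2=r^{-1}\int_{Q_r}|\nabla u|^2$. The
Sobolev-Poincar\'e inequality gives
\[
\|\tilde u\|_{L^3(Q_r)}^2+\big\||u|^2-(|u|^2)_{B_r}\big\|_{L^{3/2}(Q_r)}
\le Cr^{4/3}A(r)^{1/2}e(r).
\]
It follows that, for $0<\vartheta\le1$,
\begin{equation}\label{UA}
U(\vartheta r)^2\le C\vartheta^2A(r)+C\vartheta^{-4/3}A(r)^{1/2}e(r).
\end{equation}
As $\nabla\cdot u=0$, we may subtract $(|u|^2)_{B_r}$ from $|u|^2$ in the cubic
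term when we test \eqref{R}. This gives
$A(r/2)\le C(U^2+\Pi^2+F^2+Ae^2)(r)$. Use this at the radius $\vartheta r$,
together with \eqref{pr} and \eqref{UA}. For $Z=A+\Pi^2$ we obtain
\[
Z(\vartheta r/2)\le C\vartheta^2Z(r)+C_\vartheta\big(Z^{1/2}e+Ze^2+F^2\big)(r).
\]
Fix $\vartheta$ small and then $\ve_0$ small. For all small $r$ we then have
$Z(\vartheta r/2)\le\frac12Z(r)+C(e^2+F^2)(r)$. Hence $\limsup Z\le C\ve_0$,
and \eqref{UA} gives $\limsup\Psi\le C\ve_0^{1/2}$.

If $u$ is bounded near $z_0$, the second condition in \eqref{crit} holds. The
statement on the Hausdorff measure follows from the first condition and
$\nabla u\in L^2(\R^3\times(0,T))$, by the covering argument of \cite{CKN}.

\medskip
{\bf Proof of (iii).} This is contained in Proposition \ref{regular}.

\medskip
{\bf Proof of (iv).} We use the following estimate, of a type due to Meyer and
Yamazaki \cite{Yam}. Let $\mathbb P$ be the Leray projection. Then
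\[
\Big\|\int_0^te^{(t-s)\Delta}\mathbb P(\nabla\cdot g_1+g_2)\,ds\Big\|_{L^{3,\infty}}
\le C\sup_s\big(\|g_1(s)\|_{L^{3/2,\infty}}+\|g_2(s)\|_1\big).
\]
Indeed, if the supremum is $1$, the integrand is at most $C(t-s)^{-3/4}$ in
$L^2$ and $C(t-s)^{-3/2}$ in $L^\infty$. Splitting the integral at
$t-s=\ell^{-2}$ shows that it exceeds $C\ell$ on a set of measure at most
$C\ell^{-3}$.

For \eqref{reg}, the continuous function
$m_\ve(t)=\sup_{s\le t}\|u^\ve(s)\|_{L^{3,\infty}}$ therefore satisfies
$m_\ve\le C\ve_0+Cm_\ve^2$ and $m_\ve(0)\le C\ve_0$. So $m_\ve\le C\ve_0$ for
all $t$ if $\ve_0$ is small. The same bound holds for the limit $u$.

On a ball, $\|u\|_{L^4}^2\le C\|u\|_{L^{3,\infty}}\|u\|_{L^6}$. With
\eqref{le}, this gives at any point
\[
U(r/2)^2\le C\ve_0(A+E)^{1/2}(r/2)\le C\ve_0(1+U^2+\Pi+F)(r).
\]
Let $Z=4C_1U^2+\Pi$, with $C_1$ and $\vartheta$ from \eqref{pr2}. For small
$\ve_0$ we get $Z(\vartheta r)\le\frac12Z(r)+C(\ve_0+F(r))$. Hence
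$\limsup Z\le C\ve_0$, and Proposition \ref{regular} applies. \qed

\section{Appendix}

\begin{lemma}\label{alg}
Let $h\in C^2([0,M])$ be positive, with $h^{-2/3}$ concave. There are
$\lambda\in(0,\frac12)$, $\nu\in C^1([0,M])$ and $\delta_1>0$ such that every
smooth $c$ with values in $[0,M]$ satisfies
\[
\cQ+\nabla\cdot\mathcal J\ge\delta_1(|\nabla^2c|^2+|\nabla c|^4),
\]
where $\cQ$ is given by \eqref{Q}.
\end{lemma}

\begin{proof}
Write $\xi=\nabla c$, $H=\nabla^2c$ and $H^\circ=H-\frac13\Delta c\,I$. We have
\begin{align*}
T&:=\nabla\cdot\big(h(H-\Delta c\,I)\xi\big)
=h\big(|H|^2-(\Delta c)^2\big)+h'\big(H\xi\cdot\xi-\Delta c|\xi|^2\big),\\
T_\nu&:=\nabla\cdot(\nu|\xi|^2\xi)
=\nu'|\xi|^4+\nu\big(2H\xi\cdot\xi+\Delta c|\xi|^2\big).
\end{align*}
Let $G=h^{-2/3}$ and $\gamma=G'/G$. Then $h'=-\frac32\gamma h$ and
$h''=(\frac{15}4\gamma^2-\frac32G''/G)h$. For $\nu_0=-h'/5$ we find
\[
\frac1h\Big(\cQ+\frac12T+T_{\nu_0}\Big)=\frac32|H^\circ|^2
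-\frac{63}{20}\gamma H^\circ\xi\cdot\xi
+\Big(\frac98\gamma^2-\frac9{20}\frac{G''}G\Big)|\xi|^4.
\]
Since $H^\circ$ is trace-free,
$|H^\circ\xi\cdot\xi|^2\le\frac23|H^\circ|^2|\xi|^4$. Also $G''\le0$, and
\[
\tfrac23\big(\tfrac{63}{20}\big)^2=6.615<6.75=4\cdot\tfrac32\cdot\tfrac98.
\]
So the right side dominates a multiple of $|H^\circ|^2+\gamma^2|\xi|^4$. Next,
\[
-T/h\ge\tfrac13(\Delta c)^2-C(|H^\circ|^2+\gamma^2|\xi|^4).
\]
Hence, for $\lambda$ slightly below $\frac12$, $\cQ+\lambda T+T_{\nu_0}$
dominates a multiple of $|H|^2$. Finally
$\nabla\cdot(c|\xi|^2\xi)\ge\frac12|\xi|^4-C|H|^2$. It remains to take
$\nu(s)=\nu_0(s)+\tau s$ with $\tau>0$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
Let $h$ be given, let $K\ge1+\max h\kappa$, and suppose that
\begin{equation}\label{suff}
\int_0^MV_+<e^{-KM}.
\end{equation}
For small $\tau>0$, the function $\beta(s)=e^{Ks}(\tau+\int_0^sV_+)$ takes its
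values in $(0,1)$. Hence
$\beta'\ge K\beta+V_+>\beta^2+h\kappa\beta+V$, as required.

(a) Let $G=g^{2/3}$. For small $\tau$, take a continuous function $\omega$ with
$0\le\omega\le1$, which vanishes near $0$ and equals $1$ on $[\tau,M]$. Define
$G_\tau\in C^2([0,M])$ by $G_\tau''=\omega G''$ and $G_\tau=G+\tau$ on
$[\tau,M]$. Then $G_\tau$ is concave, $G_\tau'\le G'$ and $G_\tau\ge G+\tau$.
Take $h=G_\tau^{-3/2}$. On $(0,M]$ we have $h\kappa=y\chi$, where
$y=(G/G_\tau)^{3/2}\in(0,1)$ tends to $1$ pointwise as $\tau\to0$. In
particular $h\kappa\le\|\chi\|_\infty$.

As $\kappa^2/g$ is nondecreasing, $\kappa'\ge\frac34\kappa G'/G$ where
$\kappa>0$. At an interior zero of $\kappa$ both sides vanish. Therefore, on
$(0,M)$,
\[
h\kappa'+\tfrac12h'\kappa
\ge\tfrac34h\kappa\Big(\frac{G'}G-\frac{G_\tau'}{G_\tau}\Big)
\ge\tfrac34h\kappa\,\frac{G'}G\Big(1-\frac G{G_\tau}\Big)\ge-C(1-y).
\]
For the last step, note that where $G'<0$, concavity gives $G\ge G(M)$ and
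$|G'|\le|G'(M)|$. Thus $V_+\le C(1-y)$, and $\int_0^MV_+\to0$ as $\tau\to0$. So
\eqref{suff} holds with $K=1+\|\chi\|_\infty$ for small $\tau$.

(b) Use the weight $h$ constructed in (a) for $\chi_0$. Then
$V_+\le C(1-y)+\frac12(\chi-\chi_0)^2$, and \eqref{suff} holds if $\tau$ and
$\|\chi-\chi_0\|_{L^2}$ are small.

(c) Choose $b$ with $\frac12\|\chi\|_\infty<b<\pi/(2M)$. Take $h\equiv\tau$ and
$\beta(s)=b\tan(b(s+\tau))$. Then $\beta'-\beta^2=b^2$, while
$h\kappa\beta+V\le\frac14\|\chi\|_\infty^2+O(\tau)$. So \eqref{ric} holds for
small $\tau$.
\end{proof}

\end{document}
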